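\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MAsl}{\mathsf{MA}_{\aleph_1}(\sigma\textrm{-linked})}

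\title[On homomorphisms between metric reduced products]{On homomorphisms between metric reduced products of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming only the open coloring axiom $\OCA$, we classify all homomorphisms between metric reduced products of symmetric groups with the normalized Hamming metric. In particular, the triviality of all isomorphisms does not require Martin's axiom.
\end{abstract}

\maketitle

\section{Introduction}

Equip $\Sym(k)$ with the normalized Hamming metric
$$d(\sigma,\tau)=\tfrac1k\,|\{p : \sigma(p)\neq\tau(p)\}|.$$
For a sequence $(k_n)_n$ tending to infinity, the metric reduced product $\Sym[(k_n)_n]$ is the quotient of $\prod_n\Sym(k_n)$ by the sequences whose distance to the identity tends to zero. Like the corresponding metric ultraproducts \cite{ES}, these groups contain all countable sofic groups. Which maps exist between them depends on the ambient set theory. Under the continuum hypothesis $\CH$, each of them has $2^{2^{\aleph_0}}$ automorphisms \cite[Theorem 3.15]{DT}.

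De Bondt and Thom \cite[Theorem 3.9]{DT} proved that Todor\v{c}evi\'c's axiom $\OCA$, together with $\MAsl$, makes every isomorphism $\Sym[(k_n)_n]\to\Sym[(l_n)_n]$ trivial: up to conjugation, it rearranges the coordinates and adds or removes a negligible number of points. They asked whether suitable axioms permit a classification of all homomorphisms \cite[Question 4.2]{DT}. Since then they have treated isomorphisms of reduced products of unitary groups under the same two axioms \cite{DT2}, and have shown that a metric ultraproduct of symmetric groups can consistently have only inner automorphisms \cite{DT3}. Martin's axiom enters \cite{DT} and \cite{DT2} through the lifting theorem of De Bondt and Vignati \cite{DV}. That theorem is the metric version of one by De Bondt, Farah and Vignati \cite[Theorem 7]{DFV}, who raised the problem of deriving their results from $\OCA$ alone.

In this paper we answer the question on homomorphisms and remove Martin's axiom. Our main result, Theorem~\ref{th.main}, says that \emph{under $\OCA$, every homomorphism $\Sym[(k_n)_n]\to\Sym[(l_n)_n]$ is trivial}. This means that its $n$-th coordinate is a genuine permutation action of finitely many of the groups $\Sym(k_i)$, and that most of its orbits consist of tuples of bounded length, modulo a group permuting the entries. The proportions in which these orbits occur form a complete invariant for conjugacy. The theorem of De Bondt and Thom follows, now under $\OCA$ alone and extended to all surjective homomorphisms (Theorem~\ref{th.onto}). The hypothesis is strictly weaker than theirs, because $\OCA$ is consistent with a tower of length $\omega_1$ \cite{F96}.

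Two intermediate results are more general. First, the lifting theorems of \cite{DFV} and \cite{DV} follow from $\OCA$ alone (Corollary~\ref{cor.DV}). Second, under $\OCA$ every homomorphism from $\Sym[(k_n)_n]$ into any reduced product of separable bi-invariant metric groups is continuous and is computed from finite sets of coordinates (Theorem~\ref{th.product}). This contrasts with $\cP(\bbN)/\Fin$, whose endomorphisms are described under $\OCA$ only up to a summand with nonmeager kernel \cite[Theorem 1]{DFV}; ultrafilters show that this summand can be present. Here there is no such summand, and in this respect the result resembles Vaccaro's theorem on endomorphisms of the Calkin algebra \cite{Va}.

The main difficulty is that a general homomorphism does not come with an automorphism of $\cP(\bbN)/\Fin$ telling us which coordinates matter. We locate these coordinates by means of many commuting copies of $\Alt(4)$ inside each $\Sym(k_i)$. We use several known techniques. The coloring in Section~\ref{sec.lift} is a special case of the device of Moore \cite[\S5]{Mo}, as adapted in \cite{DFV} to derive the axiom $\OCA^\#$, and the category argument after it is modelled on \cite{DFV,DV}. Section~\ref{sec.local} follows the scheme of Veli\v{c}kovi\'c \cite{Ve} and Farah \cite{F00}: tree-like almost disjoint families, $\sigma$-Borel liftings and stabilizers. Placing such a family across all the factors is close in spirit to work of Dow and Hart \cite{DH}. As in \cite{DT}, the passage from almost actions to actions is the stability theorem of Becker and Chapman \cite{BC}.

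\section{The basic setup}

\subsection{Metric reduced products}

For metric spaces $(M_n,d)$ of uniformly bounded diameter, $\prod_nM_n/\Fin$ is the metric space obtained from the pseudometric $d(a,b)=\limsup_nd(a_n,b_n)$ on $\prod_nM_n$. We use the same letter for a sequence and its class. Replacing each $M_n$ by a dense subset does not change the reduced product. Metrics on groups are bi-invariant, and $\|g\|=d(g,1)$. A statement about limits along a finite set of indices is regarded as true.

Whenever we speak of open, Borel or meager subsets of a product of countable sets, the factors are discrete, so that the product is a Polish space. We use the Baire category theorem, the Kuratowski--Ulam theorem, and the fact that a Borel map is continuous on a dense $G_\delta$ set; see \cite[\S8]{Ke}. A graph on a space $X$ is \emph{open} if its adjacency relation is open in $X^2$. The axiom $\OCA$ \cite{To} states that an open graph on a separable metrizable space either has an uncountable clique or is covered by countably many independent sets.

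Throughout, $(k_i)_i$ and $(l_n)_n$ are sequences of positive integers tending to infinity, and
$$G=\prod_i\Sym(k_i),\qquad G_F=\prod_{i\in F}\Sym(k_i)\quad(F\subseteq\bbN\text{ finite}).$$
We write $a|F$ for the restriction of a sequence, and $\|x\|_\infty=\max_{i\in F}\|x_i\|$ for $x\in G_F$. A sequence $(F_n)_n$ of finite subsets of $\bbN$ is \emph{escaping} if each $i$ lies in only finitely many $F_n$.

Suppose that $(F_n)_n$ is escaping and that $x_n\in G_{F_n}$ is given for $n$ in an infinite set $S$. The $F_n$ are pairwise disjoint along some infinite $S'\subseteq S$. So there is $a\in G$ with $a|F_n=x_n$ for $n\in S'$ and with all other coordinates equal to $1$. We call this \emph{gluing}. If $\|x_n\|_\infty\to0$, then $a$ represents the identity of $\Sym[(k_i)_i]$.

For $\sigma\in\Sym(m)$, let $\sigma\updownarrow\Sym(l)$ be a permutation of $\{1,\dots,l\}$ that agrees with $\sigma$ at every $p$ with $p,\sigma(p)\le\min(m,l)$. The cutting and lifting operations of \cite{DT} are one such choice. If $m_n/l_n\to1$, this operation induces an isometric isomorphism $\Sym[(m_n)_n]\to\Sym[(l_n)_n]$ that does not depend on the choices.

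\subsection{Trivial homomorphisms}

Let $\Omega_i=\{i\}\times\{1,\dots,k_i\}$, so that $G$ acts on $\Omega=\bigcup_i\Omega_i$. For finite $R\subseteq\Omega$, let $G_{(R)}$ be the pointwise stabilizer of $R$. By a \emph{$G$-set} we mean a finite set $Y$ with an action of $G$ that factors through some $G_F$. The least such $F$ is denoted by $F(Y)$. The \emph{degree} $\deg y$ of $y\in Y$ is the least size of a set $R$ such that $G_{(R)}$ fixes $y$. It is constant on orbits, and a set $R$ of this size lies in $\bigcup_{i\in F(Y)}\Omega_i$.

\begin{lemma}\label{lem.orbit}
Let $y\in Y$, let $G_{(R)}$ fix $y$, and let $r=|R|=\deg y$.
\begin{enumerate}
\item An element $a\in G$ moves at most a proportion $r\,\|a|F(Y)\|_\infty$ of the orbit of $y$.
\item If $k_i>2r$ for all $i\in F(Y)$, then the stabilizer of $y$ preserves $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $g\in G_{F(Y)}$ uniformly at random. Then $a$ fixes $gy$ unless it moves a point of $gR$, and each of these $r$ points is uniformly distributed in its $\Omega_i$.

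(2) If $g$ fixes $y$, then so does $G_{(gR)}$. Since $\Omega_i\setminus R$ and $\Omega_i\setminus gR$ intersect for every $i$, the groups $G_{(R)}$ and $G_{(gR)}$ generate $G_{(R\cap gR)}$. Minimality of $R$ gives $gR=R$.
\end{proof}

In case (2), the stabilizer of $y$ lies between the pointwise and the setwise stabilizer of $R$. The orbit of $y$ is therefore an orbit of $G$ on $r$-tuples of distinct points of $\Omega$, taken modulo a subgroup of $\Sym(r)$ that permutes entries belonging to the same $\Omega_i$.

\begin{definition}\label{def.adm}
A sequence $Y=(Y_n)_n$ of $G$-sets is \emph{admissible} if
\begin{itemize}
\item[(i)] $|Y_n|/l_n\to1$,
\item[(ii)] the sequence $(F(Y_n))_n$ is escaping, and
\item[(iii)] $\lim_{r\to\infty}\limsup_n\,|\{y\in Y_n:\deg y>r\}|/l_n=0$.
\end{itemize}
\end{definition}

Number the points of each $Y_n$, and let $\rho_n\colon G\to\Sym(|Y_n|)$ be the action. If $\|a_i\|\to0$, then $\|\rho_n(a)\|\to0$ by (ii), (iii) and Lemma~\ref{lem.orbit}(1). We thus obtain a homomorphism
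$$\psi_Y\colon\Sym[(k_i)_i]\to\Sym[(l_n)_n],\qquad\psi_Y(a)=(\rho_n(a)\updownarrow\Sym(l_n))_n.$$
As the numberings vary, $\psi_Y$ runs through a conjugacy class of homomorphisms.

\begin{definition}
A homomorphism $\Sym[(k_i)_i]\to\Sym[(l_n)_n]$ is \emph{trivial} if it equals $\psi_Y$ for some admissible $Y$ and some numberings.
\end{definition}

If $f\colon\bbN\to\bbN$ satisfies $k_{f(n)}/l_n\to1$, then $Y_n=\Omega_{f(n)}$ gives the map
$$\psi_f(a)=(a_{f(n)}\updownarrow\Sym(l_n))_n.$$
The trivial isomorphisms of \cite{DT} are the conjugates of those $\psi_f$ for which $f$ is an \emph{almost permutation}, that is, restricts to a bijection between two cofinite sets. For suitable $(l_n)_n$, other examples are $Y_n=\Omega_n\times\Omega_{n+1}$, the set of two-element subsets of $\Omega_n$, and disjoint unions of copies of $\Omega_n,\dots,\Omega_{2n}$.

\section{Proof of the main result}

\subsection{Maps of product form}\label{sec.lift}

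In the next two statements, $M_n$ and $N_n$ are nonempty countable sets, and the $N_n$ carry uniformly bounded metrics. The $n$-th coordinate of a map $\Phi$ into $\prod_nN_n$ is written $\Phi_n$.

\begin{theorem}\label{th.lift}
Assume $\OCA$. Let $\Phi\colon\prod_nM_n\to\prod_nN_n$ be such that
$$\Diff_\eps(a,b)=\{n: a_n=b_n\text{ and }d(\Phi_n(a),\Phi_n(b))>\eps\}$$
is finite for all $a,b$ and all $\eps>0$. Then there are maps $h_n\colon M_n\to N_n$ with $d(\Phi_n(a),h_n(a_n))\to0$ for every $a$.
\end{theorem}

\begin{proof}
Put $M=\prod_nM_n$ and fix $\eps>0$. We first find a nonmeager set on which $|\Diff_\eps|$ is bounded.

Let $P_m$ be the countable set of pairs $(p,\alpha)$, where $\alpha\in\{0,1\}$ and $p\in\prod_{n\in\dom p}M_n$ for a set $\dom p\subseteq\bbN$ of size $2^{m+1}$. Let $T=\prod_mP_m$. Join two points $(t,a)$ and $(t',b)$ of $T\times M$ if $t\ne t'$ and, for the least $m$ with $t_m\neq t'_m$, there is $p$ such that
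$$\{t_m,t'_m\}=\{(p,0),(p,1)\},\qquad p=a|\dom p,\qquad\dom p\subseteq\Diff_\eps(a,b).$$
This relation is symmetric. It is open in the separable metrizable topology induced by $(t,a)\mapsto(t,a,\Phi(a))$.

Suppose that $Z$ is an uncountable clique. Write $\alpha(t)\in\{0,1\}^\bbN$ for the sequence of second components of $t$. Two members of $Z$ first differ in a second component. Hence, for $s\in\{0,1\}^m$, all $(t,a)\in Z$ for which $\alpha(t)$ extends $s$ have the same first component $p_s$ of $t_m$. There are fewer than $2^{m+1}$ binary words of length at most $m$. So, proceeding by length, we can choose pairwise distinct $n_s\in\dom p_s$ for all words $s$ that occur. Take $z\in M$ with $z_{n_s}=p_s(n_s)$ for all these $s$.

For each $(t,a)\in Z$ there is $n_0$ with $\Diff_{\eps/2}(a,z)\subseteq[0,n_0)$. Two distinct members $(t,a)$ and $(t',b)$ of $Z$ share both $n_0$ and the values $\Phi_n(a)=\Phi_n(b)$ for $n<n_0$. Let $s$ be the longest common initial segment of $\alpha(t)$ and $\alpha(t')$, and let $n=n_s$. Then $a_n=b_n=z_n$ and $d(\Phi_n(a),\Phi_n(b))>\eps$. This is impossible for $n<n_0$, and it contradicts the triangle inequality for $n\geq n_0$.

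By $\OCA$, the space $T\times M$ is a union of independent sets $I_j$, $j\in\bbN$. For $u\in P_0\times\dots\times P_{m-1}$, let $X_{j,u}$ consist of those $a$ for which $\{t:(t,a)\in I_j\}$ is dense in the cylinder given by $u$. By the Baire category theorem in $T$, these countably many sets cover $M$. Moreover,
$$|\Diff_\eps(a,b)|<2^{m+1}\qquad\text{for all }a,b\in X_{j,u}.$$
Indeed, otherwise let $p$ be the restriction of $a$ to $2^{m+1}$ points of $\Diff_\eps(a,b)$. There are $t$ extending $u^\frown(p,0)$ and $t'$ extending $u^\frown(p,1)$ with $(t,a),(t',b)\in I_j$, and these two points are adjacent. Fix a nonmeager set $X$ among the $X_{j,u}$.

Consider triples $(A,B,R)$, where $A,B\subseteq X$ are nonmeager and $R\subseteq\Diff_\eps(a,b)$ for all $a\in A$ and $b\in B$. One such triple is $(X,X,\emptyset)$. Choose one with $|R|$ maximal. There is a cylinder in all of whose nonempty open subsets $A$ is nonmeager. Hence there is $n_1$, larger than all elements of $R$, such that $\{a\in A:a_n=x\}$ is nonmeager whenever $n\ge n_1$ and $x\in M_n$. For such $n$ and $x$, choose $h_n(x)\in N_n$ such that
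$$\{a\in A:a_n=x,\ \Phi_n(a)=h_n(x)\}$$
is nonmeager. Define $h_n$ arbitrarily for $n<n_1$. Since $n$ cannot be added to $R$, the set
$$\{b\in B:b_n=x,\ d(\Phi_n(b),h_n(x))>\eps\}$$
is meager. Removing these countably many sets leaves a nonmeager set $B'$ with $d(\Phi_n(b),h_n(b_n))\le\eps$ for all $b\in B'$ and $n\geq n_1$.

Let $a\in M$ and let $S\subseteq\bbN$ be infinite. Comeager many $b$ agree with $a$ at infinitely many points of $S$, so some $b\in B'$ does. The hypothesis on $\Phi$ now gives $\liminf_{n\in S}d(\Phi_n(a),h_n(a_n))\le\eps$. As $S$ was arbitrary,
$$\limsup_nd(\Phi_n(a),h_n(a_n))\le\eps\qquad\text{for every }a\in M.$$

Finally, let $h^q_n$ be the maps obtained for $\eps=1/q$. Choosing each $a_n$ to nearly attain the supremum shows that $\limsup_n\sup_xd(h^q_n(x),h^{q'}_n(x))\le1/q+1/q'$. So if $q(n)\to\infty$ slowly enough, then $\sup_xd(h_n^q(x),h_n^{q(n)}(x))\le3/q$ for all large $n$ and all $q\le q(n)$. The maps $h_n^{q(n)}$ are as required.
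\end{proof}

\begin{corollary}\label{cor.overlap}
Assume $\OCA$. Let $(F_n)_n$ be escaping, and let $\Phi\colon\prod_iM_i\to\prod_nN_n$ be such that, for all $a$ and $b$, we have $d(\Phi_n(a),\Phi_n(b))\to0$ along $\{n:a|F_n=b|F_n\}$. Then there are an escaping sequence $(F'_n)_n$ and maps $h_n\colon\prod_{i\in F'_n}M_i\to N_n$ with $d(\Phi_n(a),h_n(a|F'_n))\to0$ for every $a$.
\end{corollary}

\begin{proof}
We may assume $n\in F_n$. Partition $\bbN$ into consecutive finite intervals $I_0,I_1,\dots$, so long that $\min F_n\in I_q$ implies $F_n\subseteq I_q\cup I_{q+1}$. The sets $J_q=\{n:\min F_n\in I_q\}$ are finite. Put $F'_n=I_q\cup I_{q+1}$ for $n\in J_q$.

Apply Theorem~\ref{th.lift} to the sets $\prod_{i\in I_q\cup I_{q+1}}M_i$ and the spaces $\prod_{n\in J_q}N_n$ with the maximum metric, once for even $q$ and once for odd $q$. In the odd case, fix the coordinates in $I_0$ arbitrarily. By hypothesis this changes $\Phi_n(a)$ only by $o(1)$.
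\end{proof}

We also obtain the main theorem of \cite{DV} without Martin's axiom. For discrete metrics this gives \cite[Theorem 7]{DFV}. Write $a=_Sb$ if $d(a_n,b_n)\to0$ along $S$.

\begin{corollary}\label{cor.DV}
Assume $\OCA$. Let $\varphi\colon\prod_nM_n/\Fin\to\prod_nN_n/\Fin$ be a map between reduced products of separable metric spaces of uniformly bounded diameter. Suppose that there is an automorphism $\theta$ of $\cP(\bbN)/\Fin$ such that $a=_Sb$ implies $\varphi(a)=_{\theta(S)}\varphi(b)$. Then there are an almost permutation $f$ and maps $h_n\colon M_{f(n)}\to N_n$ with $\varphi(a)=(h_n(a_{f(n)}))_n$ for all $a$.
\end{corollary}

\begin{proof}
Under $\OCA$, every automorphism of $\cP(\bbN)/\Fin$ is induced by an almost permutation \cite[Theorem 1]{DFV}. After reindexing we may thus assume that $\theta$ is the identity. Pass to countable dense subsets and apply Theorem~\ref{th.lift} to a lifting of $\varphi$. Then precompose $h_n$ with a map of $M_n$ into its dense subset that moves points by at most $2^{-n}$.
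\end{proof}

\subsection{Locating the coordinates}\label{sec.local}

Let $H_n$ be separable metric groups of uniformly bounded diameter, and let $H=\prod_nH_n/\Fin$. Passing to dense subgroups, we assume that each $H_n$ is countable. Fix a homomorphism $\varphi\colon\Sym[(k_i)_i]\to H$ and a map $\Phi\colon G\to\prod_nH_n$ that lifts it. Our aim is to verify the hypothesis of Corollary~\ref{cor.overlap}.

Let $V\le\Alt(4)$ be the Klein four-group, let $\tau\in\Alt(4)$ be a $3$-cycle, and consider the word
$$w(a,b)=(bab^{-1})(b^{-1}ab).$$
Conjugation by $\tau$ permutes the three involutions of $V$ cyclically, and each of them is the product of the other two. Therefore
\begin{equation}\label{eq.w}
w(v,\tau)=v\quad\text{and}\quad w(v,1)=1\qquad(v\in V).
\end{equation}
In any metric group, $w$ is $2$-Lipschitz in the first variable.

Let $r_i\ge0$ be maximal with $4^{r_i2^{r_i}}\le\sqrt{k_i}$, so that $r_i\to\infty$. Put
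$$D_i=\{(i,j,s):0\le j<r_i,\ s\in\{0,1\}^{r_i}\},\qquad D=\bigcup_iD_i.$$
The group $\Alt(4)^{D_i}$ acts coordinatewise on $\{1,2,3,4\}^{D_i}$. Fill $\{1,\dots,k_i\}$ with copies of this action, leaving fewer than $\sqrt{k_i}$ points fixed. This defines a homomorphism $\iota\colon\Alt(4)^D\to G$.

For $x\in\{0,1\}^\bbN$ and $B\in\Alt(4)^{\bbN\times\bbN}$, let $B^x\in G$ be the image under $\iota$ of the element with value $B(i,j)$ at $(i,j,x|r_i)$, for $j<r_i$, and value $1$ elsewhere. Write $\tau^x$ for $B^x$ when $B$ is constant with value $\tau$.

Let $K=V^{\bbN\times\bbN}$. We view it as $\prod_jK_j$ with $K_j=V^\bbN$, and write $B_j=B(\cdot,j)$. Call $(x,B)$ and $(y,B')$ in $\{0,1\}^\bbN\times K$ \emph{compatible} if $x\neq y$ and
$$B(i,j)=B'(i,j)\quad\text{whenever }j<r_i\text{ and }x|r_i=y|r_i.$$
For given $x\ne y$ these are finitely many conditions, so compatibility is an open relation.

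\begin{lemma}\label{lem.sigma}
Assume $\OCA$ and let $\eps>0$. There are $x\in\{0,1\}^\bbN$ and Borel maps $\Theta^j\colon K\to\prod_nH_n$, $j\in\bbN$, such that for comeager many $B\in K$ some $j$ satisfies $d(\Theta^j(B),\varphi(B^x))\le\eps$.
\end{lemma}

\begin{proof}
Join $(x,B)$ and $(y,B')$ if they are compatible and there is $n$ with
$$\Phi_n(\tau^x)=\Phi_n(\tau^y)\quad\text{and}\quad d(\Phi_n(B^x),\Phi_n(B'^{\,y}))>\eps.$$
This graph is open in the topology induced by $(x,B)\mapsto(x,B,\Phi(\tau^x),\Phi(B^x))$.

Suppose that $Z$ is an uncountable clique. By compatibility, some element of $V^D$ has value $B(i,j)$ at $(i,j,x|r_i)$ for all $(x,B)\in Z$ and all $j<r_i$. Let $z$ be its image under $\iota$. By \eqref{eq.w}, $w(z,\tau^x)=B^x$ for all $(x,B)\in Z$. So for each $(x,B)\in Z$ there is $n_0$ with
$$d\bigl(w(\Phi_n(z),\Phi_n(\tau^x)),\Phi_n(B^x)\bigr)\le\eps/2\qquad(n\ge n_0).$$
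Two distinct members of $Z$ share $n_0$ and $(\Phi_n(B^x))_{n<n_0}$. No $n$ can witness that they are adjacent, a contradiction.

By $\OCA$, the graph is covered by independent sets $X_j$, $j\in\bbN$. From now on we use the product topology on $\{0,1\}^\bbN\times K$. For $g\in H_n$ put
$$X_{j,n,g}=\{(y,B')\in X_j:\Phi_n(\tau^y)=g\},$$
and enumerate a countable dense subset $Q_{j,n,g}$ of it. Let $L^x_{j,n,g}$ be the set of $B$ such that $(x,B)$ lies in $X_{j,n,g}$ but is compatible with no member of $X_{j,n,g}$.

Fix $j,n,g$ and a cylinder $W\subseteq K$. At most one $x$ has $L^x_{j,n,g}$ dense in $W$. Indeed, if $x\neq y$ both did, shrink $W$ so that it determines the finitely many entries relevant to compatibility over $x$ and $y$. Elements of $L^x_{j,n,g}\cap W$ and $L^y_{j,n,g}\cap W$ would then give two compatible members of $X_{j,n,g}$, contrary to the definition. Since there are only countably many $(j,n,g,W)$, we can fix $x$ such that all the sets $L^x_{j,n,g}$ are nowhere dense.

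Define $\Theta^j_n(B)=\Phi_n(B'^{\,y})$, where $(y,B')$ is the first member of $Q_{j,n,\Phi_n(\tau^x)}$ that is compatible with $(x,B)$. If there is none, put $\Theta_n^j(B)=1$. These maps are Borel. Let $B$ lie outside all the sets $L^x_{j,n,g}$, and choose $j$ with $(x,B)\in X_j$. For each $n$, the point $(x,B)$ is compatible with a member of $X_{j,n,\Phi_n(\tau^x)}$, and hence, by openness, with a member of $Q_{j,n,\Phi_n(\tau^x)}$. Since $X_j$ is independent, $d(\Theta^j_n(B),\Phi_n(B^x))\le\eps$.
\end{proof}

The next two lemmas are proved in $\ZFC$. They are versions of standard arguments from \cite{Ve,F00}.

\begin{lemma}\label{lem.borel}
Let $\eta>0$, let $\psi_j\colon K_j\to H$ be arbitrary maps, and let $\Lambda^j\colon K\to\prod_nH_n$ be Borel. Suppose that for comeager many $B\in K$ some $j$ satisfies $d(\Lambda^j(B),\psi_j(B_j))\le\eta$. Then there are $j$, a nonempty open $W\subseteq K_j$ and a Borel map $\Lambda\colon K_j\to\prod_nH_n$ such that $d(\Lambda(b),\psi_j(b))\le3\eta$ for comeager many $b\in W$.
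\end{lemma}

\begin{proof}
Suppose not. Write $K_{\ge j}=\prod_{i\ge j}K_i$. We recursively choose $b_j\in K_j$, nonempty basic open boxes $W_j\subseteq K_{\geq j}$, and sets $C_j=\bigcap_mO_{j,m}$ with each $O_{j,m}$ dense and open in $K_{\ge j}$, such that:
\begin{itemize}
\item[(a)] $\{b_j\}\times W_{j+1}\subseteq W_j$ and $\{b_j\}\times C_{j+1}\subseteq C_j$;
\item[(b)] $\{(b_i,\dots,b_j)\}\times W_{j+1}\subseteq O_{i,m}$ for all $i,m\le j$;
\item[(c)] $d(\Lambda^j(b_0,\dots,b_j,t),\psi_j(b_j))>\eta$ for all $t\in W_{j+1}\cap C_{j+1}$.
\end{itemize}
Start with $W_0=K$ and with $C_0$ contained in the comeager set of the hypothesis.

At stage $j$, write $W_j=W\times W'$ with $W\subseteq K_j$, and put $\Gamma(b,t)=\Lambda^j(b_0,\dots,b_{j-1},b,t)$. For $b\in K_j$ consider the Borel set
$$R_b=\{t\in W':d(\Gamma(b,t),\psi_j(b))\le\eta\}.$$
Assume first that $R_b$ is comeager in $W'$ for comeager many $b\in W$. By the Kuratowski--Ulam theorem, the Borel set of triples $(t_0,b,t)$ with $d(\Gamma(b,t_0),\Gamma(b,t))\le2\eta$ is then comeager in $W'\times W\times W'$. So there is $t_0$ such that, for comeager many $b\in W$, this inequality holds for some $t\in R_b$. Then $\Lambda=\Gamma(\cdot,t_0)$ satisfies the conclusion of the lemma, contrary to our supposition.

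We can therefore choose $b_j\in W$ such that $R_{b_j}$ is not comeager in $W'$, while the section of $C_j$ at $b_j$ is comeager. The set $R_{b_j}$ is meager in some nonempty open $W''\subseteq W'$. Let $C_{j+1}$ be a dense $G_\delta$ subset of that section which is disjoint from $R_{b_j}\cap W''$. The finitely many sections of the sets $O_{i,m}$ occurring in (b) are open and contain $C_{j+1}$. So some box $W_{j+1}\subseteq W''$ satisfies (b), and (a) and (c) hold too.

Since the $W_j$ are boxes, (a) shows that $(b_j,b_{j+1},\dots)\in W_j$ for every $j$. By (b), this tail also lies in $C_j$. Thus $B=(b_j)_j$ lies in $C_0$, but (c) shows that no $j$ is as in the hypothesis.
\end{proof}

\begin{lemma}\label{lem.stab}
Let $\psi\colon V^\bbN\to H$ be a homomorphism that kills all finitely supported elements, and let $\Psi$ be a lifting of it. Let $\eta>0$, and suppose that a Borel map $\Lambda$ satisfies $d(\Lambda(b),\psi(b))\le\eta$ for comeager many $b$ in a nonempty open set. Then there is an escaping sequence $(F_n)_n$ such that, for every $c\in V^\bbN$,
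$$\limsup\|\Psi_n(c)\|\le5\eta\quad\text{along }\{n:c|F_n=1\}.$$
\end{lemma}

\begin{proof}
Precomposing $\Lambda$ with a map that overwrites finitely many coordinates, we may assume that the open set is all of $V^\bbN$. Take a dense $G_\delta$ set $C$, invariant under finite changes, on which $\Lambda$ is continuous and the inequality holds. Write $C=\bigcap_qO_q$ with $O_q$ open and decreasing.

We choose $0=m_0<m_1<\cdots$ and $s_q\in V^{[m_q,m_{q+1})}$ such that, whenever $b$ and $b'$ both extend $s_q$:
\begin{itemize}
\item[(a)] $b\in O_q$;
\item[(b)] if $b,b'\in C$ agree below $m_q$, then $\Lambda_n(b)=\Lambda_n(b')$ for $n<m_q$;
\item[(c)] if $b,b'\in C$ agree from $m_q$ on, then $d(\Lambda_n(b),\Lambda_n(b'))\le3\eta$ for $n\ge m_{q+1}$.
\end{itemize}
Suppose that $m_q$ is given. Let $C^N$ be the set of $b\in C$ such that any two modifications $b',b''$ of $b$ below $m_q$ satisfy $d(\Lambda_n(b'),\Lambda_n(b''))\le3\eta$ for all $n\ge N$. These sets are relatively closed and invariant under changes below $m_q$. They cover $C$, because $\psi(b')=\psi(b'')$. By the Baire category theorem, some $C^N$ contains all members of $C$ that extend a certain finite word starting at $m_q$. Prolonging this word past $N$ gives (c). Prolonging it finitely many more times, for each element of $V^{[0,m_q)}$ in turn, gives (a) and (b), since $O_q$ is dense and open and $\Lambda_n$ is locally constant on $C$.

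Put $F_n=[m_q,m_{q+3})$ for $m_{q+1}\le n<m_{q+2}$, and $F_n=\emptyset$ for $n<m_1$. Let $b$ be the union of all the $s_q$, and let $c|F_n=1$ for infinitely many $n$. Both $b$ and $bc$ extend infinitely many $s_q$, so they lie in $C$.

Let $c|F_n=1$, where $m_{q+1}\le n<m_{q+2}$. Let $b'\in C$ agree with $b$ below $m_q$ and with $bc$ from $m_q$ on. By (c) for $q$, we have $d(\Lambda_n(b'),\Lambda_n(bc))\le3\eta$. By (b) for $q+2$, we have $\Lambda_n(b')=\Lambda_n(b)$. Hence, along such $n$,
$$\|\Psi_n(c)\|=d(\Psi_n(bc),\Psi_n(b))+o(1)\le5\eta+o(1).\qedhere$$
\end{proof}

\begin{proposition}\label{prop.local}
Assume $\OCA$. There is an escaping sequence $(F_n)_n$ such that, for every $a\in G$, we have $\|\Phi_n(a)\|\to0$ along $\{n:a|F_n=1\}$.
\end{proposition}

\begin{proof}
Fix $\eps>0$, and take $x$ and $\Theta^j$ from Lemma~\ref{lem.sigma}. For $b\in\Alt(4)^\bbN$ write $b^{x,j}=B^x$, where $B(\cdot,j)=b$ and all other entries of $B$ are $1$. Let $\tau^{x,j}$ be this element for the constant sequence $\tau$. By \eqref{eq.w},
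$$w(B^x,\tau^{x,j})=(B_j)^{x,j}\qquad(B\in K).$$
So Lemma~\ref{lem.borel} applies, with $\eta=2\eps$, to
$$\psi_j(b)=\varphi(b^{x,j}),\qquad\Lambda^j(B)=w(\Theta^j(B),\Phi(\tau^{x,j})).$$
Each $\psi_j$ is a homomorphism killing the finitely supported elements. Lemma~\ref{lem.stab}, with $\eta=6\eps$, then gives $j$ and an escaping sequence $(F_n^\eps)_n$ such that, for every $c\in V^\bbN$,
\begin{equation}\label{eq.c}
\limsup\|\Phi_n(c^{x,j})\|\le30\eps\quad\text{along }\{n:c|F^\eps_n=1\}.
\end{equation}

Given $a\in G$, choose $c\in V^\bbN$ with $c_i=1$ exactly when $a_i=1$. We claim that, in $\Sym[(k_i)_i]$, the element $a$ is a product of four conjugates of $c^{x,j}$. Where $a_i=1$, the $i$-th coordinate of $c^{x,j}$ is $1$. Where $a_i\ne1$ and $r_i>j$, it is an involution with fewer than $\sqrt{k_i}$ fixed points.

Every permutation is a product of two permutations of order at most two. After deleting at most one transposition, each of these acts by elements of $V$ on $\lfloor k_i/4\rfloor$ disjoint blocks of size four and fixes the remaining points. Every element of $V$ is a product of two involutions of $V$. So $a_i$ is within $O(1/k_i)$ of a product of four involutions, each with at most three fixed points. Each of these is within $O(1/\sqrt{k_i})$ of a conjugate of the $i$-th coordinate of $c^{x,j}$. This proves the claim.

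It follows that $\|\Phi_n(a)\|\le4\|\Phi_n(c^{x,j})\|+o(1)$. By \eqref{eq.c}, $\limsup\|\Phi_n(a)\|\le120\eps$ along $\{n:a|F_n^\eps=1\}$. Now put $F_n=\bigcup_{1\le q\le q(n)}F_n^{1/q}$, where $q(n)\to\infty$ so slowly that $(F_n)_n$ is escaping.
\end{proof}

\begin{theorem}\label{th.product}
Assume $\OCA$. Let $H_n$ be separable metric groups of uniformly bounded diameter, and let $\varphi\colon\Sym[(k_i)_i]\to\prod_nH_n/\Fin$ be a homomorphism. There are an escaping sequence $(F_n)_n$ and maps $h_n\colon G_{F_n}\to H_n$ such that $\varphi(a)=(h_n(a|F_n))_n$ for all $a$. Moreover:
\begin{enumerate}
\item $\max_{x,y}d(h_n(xy),h_n(x)h_n(y))\to0$;
\item for every $\eps>0$ there is $\delta>0$ such that, for all large $n$, $\|x\|_\infty\le\delta$ implies $\|h_n(x)\|\le\eps$.
\end{enumerate}
In particular, $\varphi$ is continuous.
\end{theorem}

\begin{proof}
Since $d(\Phi_n(a),\Phi_n(b))=\|\Phi_n(ab^{-1})\|+o(1)$, Proposition~\ref{prop.local} verifies the hypothesis of Corollary~\ref{cor.overlap}. This gives the sets $F_n$ and the maps $h_n$. If (1) failed, gluing witnesses along a common subsequence would give $a,b$ with $\varphi(ab)\ne\varphi(a)\varphi(b)$. If (2) failed, there would be $\eps>0$ and elements $x_n$, for infinitely many $n$, with $\|x_n\|_\infty\to0$ and $\|h_n(x_n)\|>\eps$. Gluing them would give $\varphi(1)\neq1$. Continuity follows from (2).
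\end{proof}

The following corollary may be compared with \cite{FS}, where it is shown that, consistently, ultraproducts are not isomorphic to reduced products over $\Fin$.

\begin{corollary}\label{cor.ultra}
Assume $\OCA$, let $H_n$ be as above, and let $\cU$ be a nonprincipal ultrafilter on $\bbN$. Every homomorphism from the metric ultraproduct $\prod_\cU\Sym(k_i)$ to $\prod_nH_n/\Fin$ is constant.
\end{corollary}

\begin{proof}
Let $\varphi$ be its composition with the quotient map from $\Sym[(k_i)_i]$, and suppose that $\varphi(a)\neq1$. There is an infinite set $S$ along which the $F_n$ are pairwise disjoint and $\|h_n(a|F_n)\|$ is bounded away from zero. Splitting $S$ in two, we find an infinite $S'\subseteq S$ with $A=\bigcup_{n\in S'}F_n\notin\cU$. The element that equals $a$ on $A$ and $1$ elsewhere is the identity in the ultraproduct, yet its image is not $1$.
\end{proof}

\subsection{Permutation representations}

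This subsection uses no axioms beyond $\ZFC$. We first show that continuity forces bounded degree.

\begin{lemma}\label{lem.degree}
Let $0<\delta\le1$, and let $F$ be finite with $\delta k_i\ge4$ for all $i\in F$. Let $G_F$ act on a finite set $Y$ so that every $x$ with $\|x\|_\infty\le\delta$ moves at most $\eps|Y|$ points. Then at most $4\eps|Y|$ points of $Y$ have degree greater than $2/\delta$.
\end{lemma}

\begin{proof}
Choose independent uniformly random sets $T_i\subseteq\Omega_i$ of size $t_i=\lfloor\delta k_i\rfloor$, for $i\in F$. Then choose $x$ uniformly in $\prod_{i\in F}\Sym(T_i)$. We always have $\|x\|_\infty\le\delta$, so it suffices to show that each $y$ with $\deg y>2/\delta$ is moved with probability at least $1/4$.

Call $p,q\in\Omega_i$ equivalent if $p=q$ or the transposition $(p\ q)$ fixes $y$. This is an equivalence relation. Let $R_i$ be the complement in $\Omega_i$ of a largest class, and let $R=\bigcup_{i\in F}R_i$. Then $G_{(R)}$ fixes $y$, so $|R|>2/\delta$.

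Draw the points of $T_i$ one at a time. Since $t_i-1\ge\delta k_i/2$, the probability that they all lie in the class of the first one is at most
$$(1-|R_i|/k_i)^{t_i-1}\le e^{-\delta|R_i|/2}.$$
So with probability at least $1-e^{-\delta|R|/2}>1/2$, some $T_i$ meets two classes. In that event the stabilizer of $y$ meets $\prod_i\Sym(T_i)$ in a proper subgroup, and $x$ moves $y$ with conditional probability at least $1/2$.
\end{proof}

For an admissible sequence $Y$ and an isomorphism type $O$ of transitive $G$-sets, let $\mu^Y_n(O)$ be the number of points of $Y_n$ in orbits of type $O$, divided by $l_n$. Call $Y$ and $Y'$ \emph{equivalent} if
$$\sum_O|\mu_n^Y(O)-\mu_n^{Y'}(O)|\to0.$$
This says precisely that $Y_n$ and $Y'_n$ have isomorphic invariant subsets of size $(1-o(1))l_n$.

\begin{proposition}\label{prop.conj}
The homomorphisms $\psi_Y$ and $\psi_{Y'}$ are conjugate if and only if $Y$ and $Y'$ are equivalent.
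\end{proposition}

\begin{proof}
If $Y$ and $Y'$ are equivalent, we can number them compatibly on the isomorphic invariant subsets, placing these subsets first. Then $\psi_Y=\psi_{Y'}$.

For the converse we use a standard averaging argument. A conjugating element gives partial injections $\sigma_n$ from $Y_n$ to $Y'_n$ with the following property. For every $a\in G$, the equation $\sigma_n(ay)=a\sigma_n(y)$ is defined and true for $(1-o(1))l_n$ points $y$. By gluing over $F_n=F(Y_n)\cup F(Y_n')$, this holds uniformly in $a$.

Let $\pi_n(y,y')$ be the proportion of $a\in G_{F_n}$ with $\sigma_n(ay)=ay'$. The matrix $\pi_n$ is invariant under the diagonal action of $G$, and its row and column sums are at most $1$. So $\{(y,y'):\pi_n(y,y')>1/2\}$ is the graph of an isomorphism between invariant subsets. Since $\sum_y\pi_n(y,\sigma_n(y))=(1-o(1))l_n$, these subsets have size $(1-o(1))l_n$.
\end{proof}

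\subsection{Main result}

We need the following case of \cite[Theorem 1.2]{BC}. There is a universal constant $c$ with this property: if $\Gamma$ is a finite group and $h\colon\Gamma\to\Sym(l)$ satisfies $d(h(xy),h(x)h(y))\le\delta$ for all $x,y$, then there are $m\in[l,(1+c\delta)l]$ and a homomorphism $\rho\colon\Gamma\to\Sym(m)$ with $d(\rho(x),h(x)\updownarrow\Sym(m))\le c\delta$ for all $x$.

\begin{theorem}\label{th.main}
Assume $\OCA$. Every homomorphism $\varphi\colon\Sym[(k_i)_i]\to\Sym[(l_n)_n]$ is trivial. The assignment $Y\mapsto\psi_Y$ induces a bijection from equivalence classes of admissible sequences to conjugacy classes of homomorphisms.
\end{theorem}

\begin{proof}
Take $F_n$ and $h_n$ from Theorem~\ref{th.product}, with $H_n=\Sym(l_n)$. By part (1) of that theorem and the result just quoted, there are homomorphisms $\rho_n\colon G_{F_n}\to\Sym(m_n)$ with $m_n/l_n\to1$ and
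$$\max_xd(\rho_n(x),h_n(x)\updownarrow\Sym(m_n))\to0.$$
Let $Y_n$ be the corresponding $G$-set. Conditions (i) and (ii) of Definition~\ref{def.adm} hold.

Let $\eps>0$. By part (2) of Theorem~\ref{th.product} there is $\delta\in(0,1]$ such that, for large $n$, $\|x\|_\infty\le\delta$ implies $\|\rho_n(x)\|\le\eps$. For large $n$ we also have $\delta k_i\ge4$ for all $i\in F_n$. By Lemma~\ref{lem.degree}, at most $4\eps m_n$ points of $Y_n$ have degree greater than $2/\delta$. This proves (iii), and $\varphi=\psi_Y$. The second assertion follows from Proposition~\ref{prop.conj}.
\end{proof}

\begin{theorem}\label{th.onto}
Assume $\OCA$. A homomorphism $\varphi\colon\Sym[(k_i)_i]\to\Sym[(l_n)_n]$ is surjective if and only if it is conjugate to some $\psi_f$, where $k_{f(n)}/l_n\to1$ and $f$ is injective on a cofinite set. It is an isomorphism if and only if, in addition, $f$ is an almost permutation.
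\end{theorem}

\begin{proof}
Such a map $\psi_f$ is clearly surjective, and it is injective exactly when $f$ has cofinite range.

Conversely, let $\varphi=\psi_Y$ be surjective. Then the image of $G$ is $\delta_n$-dense in $\Sym(Y_n)$ for some $\delta_n\to0$, since a sequence of points farthest from these images has a preimage. If all orbits in $Y_n$ have size at most $(1-\gamma)|Y_n|$, then a random permutation sends on average at least $\gamma|Y_n|$ points out of their orbits, so $\gamma\le\delta_n$. Thus $Y_n$ has an orbit of size $(1-o(1))l_n$. By Proposition~\ref{prop.conj}, after adjusting $\delta_n$, we may assume that $Y_n$ is transitive. By (iii), its degree is at most some fixed $r$ for all large $n$.

Let $n$ be large and $m=|Y_n|$. Take $y\in Y_n$ and a set $R$ of size $\deg y$ such that $G_{(R)}$ fixes $y$. Let $F=\{i:R\cap\Omega_i\neq\emptyset\}$. The action factors through $G_F$, and Lemma~\ref{lem.orbit}(2) gives
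$$m\ge\prod_{i\in F}\binom{k_i}{|R\cap\Omega_i|}.$$
Suppose that $|R|\ge2$ for infinitely many $n$. Since $\min_{i\in F}k_i\to\infty$, the inequality shows that $\sum_{i\in F}k_i=o(m)$ along these $n$. So the image of $G$ has at most $(o(m))!$ elements. On the other hand, a ball of radius $\delta_n$ in $\Sym(m)$ has at most $m!/(m-\lfloor\delta_nm\rfloor)!$ elements. A $\delta_n$-dense set therefore has at least $(m-\lfloor\delta_nm\rfloor)!$ elements, a contradiction.

Hence, for large $n$, we have $|R|=1$ and $Y_n\cong\Omega_{f(n)}$ for some $f(n)$, with $k_{f(n)}/l_n\to1$. Suppose that $f$ is not injective on any cofinite set. Then there are infinitely many disjoint pairs $n\ne n'$ with $f(n)=f(n')$. Every $b$ in the image of $\varphi$ satisfies $\|b_n\|-\|b_{n'}\|\to0$ along these pairs, which contradicts surjectivity.
\end{proof}

By Proposition~\ref{prop.conj}, $\psi_f$ and $\psi_g$ are conjugate only if $f$ and $g$ eventually agree. So the description of isomorphism types and outer automorphisms from \cite{DT} holds under the weaker hypothesis.

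\begin{corollary}
Assume $\OCA$. The groups $\Sym[(k_n)_n]$ and $\Sym[(l_n)_n]$ are isomorphic if and only if $k_{f(n)}/l_n\to1$ for some almost permutation $f$. The outer automorphism group of $\Sym[(k_n)_n]$ is isomorphic to the group of almost permutations $f$ with $k_{f(n)}/k_n\to1$, taken modulo eventual equality.
\end{corollary}

\section{Open problems and remarks}

\begin{remark}
Neither $\OCA$ nor the condition $k_i\to\infty$ can simply be omitted from Theorem~\ref{th.main}. There are only $2^{\aleph_0}$ trivial homomorphisms, whereas under $\CH$ there are $2^{2^{\aleph_0}}$ automorphisms. If $k_i=k\geq2$ is constant, take the limit in $\Sym(k)$ along a nonprincipal ultrafilter and let it act on $\lfloor l_n/k\rfloor$ blocks of size $k$. This is a nonconstant homomorphism that factors through the ultraproduct. By the proof of Corollary~\ref{cor.ultra}, it is not computed from an escaping sequence of finite sets.
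\end{remark}

\begin{remark}
By Corollary~\ref{cor.DV}, Martin's axiom can also be deleted from \cite[Lemma 1.2]{DT2}, the general rigidity lemma behind the results of that paper on unitary groups.

Moreover, Theorem~\ref{th.product} holds with $\mathrm U(k_i)$, in the normalized trace norm, in place of $\Sym(k_i)$. Let $\lambda_p$ be the product of the first $p$ eigenvalues of a unitary. Up to conjugation and a bounded number of diagonal entries, the unitary equals
$$\mathrm{diag}(\lambda_1,\bar\lambda_1,\lambda_3,\bar\lambda_3,\dots)\cdot\mathrm{diag}(1,\lambda_2,\bar\lambda_2,\lambda_4,\bar\lambda_4,\dots).$$
Each $\mathrm{diag}(\lambda,\bar\lambda)$ is a product of two self-adjoint unitaries of trace zero. So every element $a$ of the reduced product is a product of four conjugates of a sequence of permutation matrices, namely the identity where $a_i=1$ and an involution with at most one fixed point elsewhere. Proposition~\ref{prop.local} for the permutation matrices therefore implies its analogue for the unitary groups. Now apply Corollary~\ref{cor.overlap} to countable dense subgroups, extend the maps as in Corollary~\ref{cor.DV}, and glue as before.
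\end{remark}

\begin{question}
Which sequences of unitary representations play the role of admissible sequences for homomorphisms between tracial reduced products of unitary groups?
\end{question}

\begin{question}
Does the conclusion of Theorem~\ref{th.main}, for all sequences $(k_i)_i$ and $(l_n)_n$, imply that every automorphism of $\cP(\bbN)/\Fin$ is induced by an almost permutation?
\end{question}

\begin{thebibliography}{99}

\bibitem{BC} O. Becker and M. Chapman, \emph{Stability of approximate group actions: uniform and probabilistic}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:2005.06652.

\bibitem{DFV} B. De Bondt, I. Farah and A. Vignati, \emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.

\bibitem{DT} B. De Bondt and A. Thom, \emph{On automorphism groups of metric reduced products of symmetric groups}, arXiv:2412.10802.

\bibitem{DT2} B. De Bondt and A. Thom, \emph{Trace-norm rigidity for reduced products of unitary groups and matrix algebras}, arXiv:2607.19556.

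\bibitem{DT3} B. De Bondt and A. Thom, \emph{A universal sofic ultraproduct group with trivial outer automorphism group}, arXiv:2612.15138.

\bibitem{DV} B. De Bondt and A. Vignati, \emph{A metric lifting theorem}, arXiv:2411.11127.

\bibitem{DH} A. Dow and K. P. Hart, \emph{$\omega^*$ has (almost) no continuous images}, Israel J. Math. \textbf{109} (1999), 29--39.

\bibitem{ES} G. Elek and E. Szab\'o, \emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. \textbf{332} (2005), 421--441.

\bibitem{F96} I. Farah, \emph{OCA and towers in $\cP(\bbN)/\mathrm{fin}$}, Comment. Math. Univ. Carolin. \textbf{37} (1996), 861--866.

\bibitem{F00} I. Farah, \emph{Analytic quotients: theory of liftings for quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~702.

\bibitem{FS} I. Farah and S. Shelah, \emph{Between reduced powers and ultrapowers, II}, arXiv:2011.07352.

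\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Mo} J. T. Moore, \emph{Some remarks on the Open Coloring Axiom}, Ann. Pure Appl. Logic \textbf{172} (2021).

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Partition problems in topology}, Contemporary Mathematics 84, Amer. Math. Soc., 1989.

\bibitem{Va} A. Vaccaro, \emph{Trivial endomorphisms of the Calkin algebra}, Israel J. Math. \textbf{247} (2022).

\bibitem{Ve} B. Veli\v{c}kovi\'c, \emph{OCA and automorphisms of $\cP(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993), 1--13.

\end{thebibliography}

\end{document}
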